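\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\taumax}{\tau_{\mathrm{max}}}
\newcommand{\tauiso}{\tau_{\mathrm{iso}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Bounds on the shear load of disc packings from force balance and steric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the shear stress in a packing of cohesionless discs without any assumption on the angular distribution of the forces. If one packing can carry two loads, with deviatoric ratios $\tau,\tau'$ and major axes an angle $\psi$ apart, then $\tau\tau'\cos(2|\psi|-\beta)\le\cos\beta$. Here $\beta\ge0$ is the minimal angle between contacts on a grain, minus twice the friction angle. An isotropic packing therefore has $\taumax\le\sqrt{\cos\beta}$ at any coordination number, which is $1/\sqrt2$ for equal frictionless discs. For such discs the inequality characterizes, up to closure, the pairs of loads that a single packing can carry. With friction, the angle $\beta$ is optimal for equal discs at all $\mu\le1/\sqrt3$. We also show that the existing frictional estimate, based on a truncated Fourier series, can be exceeded in every loading direction.
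\end{abstract}

\section{Introduction}

Dry grains can push but not pull, and this limits the shear that a confined packing can bear. In two dimensions the load is measured by $\tau=(\sigma_1-\sigma_2)/(\sigma_1+\sigma_2)$, where $\sigma_1\ge\sigma_2$ are the principal stresses, counted positive in compression. The force network ensemble~\cite{fne,review} turns the question of strength into one of existence. The contact geometry is frozen, and $\taumax$ is the largest $\tau$ for which balanced, repulsive forces can be found.

Snoeijer {\em et al.}~\cite{worm} estimated $\taumax$ by requiring the mean force to be positive at every contact angle. Ellenbroek and Snoeijer~\cite{ES} extended this to anisotropic fabrics and to a friction coefficient $\mu$. For an isotropic fabric they obtained
\begin{equation}\label{ES}
\taumax=\frac{1+\sqrt{1+3\mu^2}}{3}
\end{equation}
for $\mu=0$ and for $1-1/\sqrt2\le\mu\le1$. This agrees well with ensemble simulations of strongly hyperstatic packings~\cite{review}. It is a conditional result, however. Force balance on the grains is not used, and the mean force is assumed to contain only two Fourier harmonics. When more harmonics are admitted, the frictionless value tends to the trivial limit $\tau=1$~\cite{ES}. The truncation was attributed to steric exclusion between neighbouring grains, by a qualitative argument. Other calculations of the limit load concern lattices~\cite{rennie,rowe}, or optimize the forces for a given set of contacts~\cite{jerves}. To our knowledge, it has not been shown that steric exclusion keeps the strength of an isotropic packing below unity.

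There is a reason for this gap. Straight chains of discs carry $\tau=1$, so no better bound holds for a single load on an arbitrary packing. In this paper we compare {\em two} loads on the same packing. Their force chains have to cross, and steric exclusion prevents them from crossing at a small angle. A packing that is strong in one direction must then be weak in a nearby one. Our main result, Theorem~\ref{main}, makes this exact. It needs no truncation, no hyperstatic limit and no assumption on the fabric. For isotropic packings of equal discs with $\mu\le1/\sqrt3$ it gives
\begin{equation}\label{headline}
\taumax\le\sqrt{\cos(60^\circ-2\arctan\mu)}~.
\end{equation}
The right side of (\ref{headline}) is larger than (\ref{ES}). For a range of realistic friction coefficients this is unavoidable, since we exhibit a packing that exceeds (\ref{ES}) in all directions.

The proof builds on two earlier ideas. One is the tiling of the plane by the force polygons of the grains. Tighe {\em et al.}~\cite{tighe} showed that its total area is fixed by the stress, and Sarkar {\em et al.}~\cite{sarkar} related the convexity of the tiles to friction. The other is the use of invariants that are bilinear in two stress fields, as in the bounds of Cherkaev and Gibiansky for elastic composites~\cite{CG}. What we add is a sign property of such an invariant on each grain, and the packings that make it tight. The loads carried by cable and strut networks, without a constraint on the angles, were studied in~\cite{milton,bouchitte}.

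Section~\ref{sec.two} derives the inequality. Sections~\ref{sec.frictionless} and~\ref{sec.frictional} apply it to equal discs without and with friction, and establish its sharpness. Section~\ref{sec.fabric} treats polydispersity and fabric, and section~\ref{sec.discussion} states what remains open. Three technical proofs are given in the appendices.

\section{From force tiles to pairs of stresses}\label{sec.two}

\subsection{Force networks}

Consider a periodic packing of non-overlapping discs, with a cell of arbitrary area $V$. Let $\rr_{ij}$ be the vector from the centre of disc $i$ to that of a touching disc $j$, and let $\ff_{ij}=-\ff_{ji}$ be the force that $i$ exerts on $j$. A {\em force network} is a nonzero periodic set of such forces with two properties:
\begin{itemize}
\item force and torque balance hold on every disc;
\item each nonzero $\ff_{ij}$ makes an angle of at most $\rho=\arctan\mu$ with $\rr_{ij}$.
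\end{itemize}
The second property combines repulsion and Coulomb's law. The stress is
\begin{equation}\label{stress}
\sigma=\frac1V\sum_{\{ij\}}\ff_{ij}\otimes\rr_{ij}
=P\begin{pmatrix}1+\tau\cos2\theta&\tau\sin2\theta\\ \tau\sin2\theta&1-\tau\cos2\theta\end{pmatrix},
\end{equation}
where the sum runs over the contacts in one cell. It is symmetric by torque balance. The pressure $P$ is positive, $\tau\ge0$, and $\theta$ is the direction of the major axis.

We represent a load by the complex number $\zeta=\tau e^{2i\theta}$, and say that the packing {\em carries} $\zeta$ if some force network produces it. Networks can be added and rescaled, so the loads carried form a convex set. Let $\taumax(\theta)$ be the largest $\tau$ carried with major axis $\theta$, or zero if there is none. The strength available in all directions is
\begin{equation}
\tauiso=\min_\theta\taumax(\theta)~.
\end{equation}
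Steric exclusion enters through an angle $\alpha\le90^\circ$ such that any two contacts on the same disc are at least $\alpha$ apart. For equal discs one can always take $\alpha=60^\circ$.

\subsection{A sum rule and a sign rule}

Number the contacts of a grain counterclockwise, $j=1,\dots,z$. For two sets of vectors $\ff_j$ and $\hh_j$ that each sum to zero, define
\begin{equation}\label{B}
B(\ff,\hh)=\sum_{j<k}\left(\ff_j\times\hh_k+\hh_j\times\ff_k\right),
\end{equation}
where $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$. Because both sums vanish, $B$ does not depend on which contact is numbered first. Note that $B(\ff,\ff)$ is four times the signed area of the force tile, the polygon with successive edges $\ff_1,\dots,\ff_z$.

Now take two force networks $\ff$ and $\ff'$ on the same packing, and mark all quantities of the second by a prime. Put $\psi=\theta'-\theta$. From (\ref{stress}),
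\begin{align}
D&\equiv\tr\sigma\,\tr\sigma'-\tr(\sigma\sigma')=2PP'(1-\tau\tau'\cos2\psi)~,\label{D}\\
C&\equiv(\sigma\sigma'-\sigma'\sigma)_{xy}=2PP'\,\tau\tau'\sin2\psi~.\label{C}
\end{align}

\begin{lemma}[Sum rule]\label{sum}
Let $\hh$ be obtained by rotating every force of $\ff'$ clockwise through an angle $\beta$. Then the values $B_i$ of $B(\ff,\hh)$ on the grains of one cell satisfy
\begin{equation}\label{sumrule}
\sum_iB_i=2V(D\cos\beta-C\sin\beta)=4VPP'\left[\cos\beta-\tau\tau'\cos(2\psi-\beta)\right].
\end{equation}
\end{lemma}

For $\ff'=\ff$ and $\beta=0$ this is the known statement that the tiles have total area $V\det\sigma$~\cite{tighe}. The general case is proved in appendix~\ref{app.sum}. The next lemma, proved in appendix~\ref{app.sign}, fixes the sign of each term.

\begin{lemma}[Sign rule]\label{sign}
Let $S_1,\dots,S_z$ be closed sectors at the origin, in counterclockwise order, with disjoint interiors and openings of at most $90^\circ$. If $\ff_j,\hh_j\in S_j$ and $\sum_j\ff_j=\sum_j\hh_j=0$, then $B(\ff,\hh)\ge0$.
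\end{lemma}

\subsection{The bound}

\begin{theorem}\label{main}
Suppose that $\beta=\alpha-2\rho\ge0$. Any two loads carried by the same packing satisfy
\begin{equation}\label{twoload}
\tau\tau'\cos(2\psi\pm\beta)\le\cos\beta
\end{equation}
for both signs.
\end{theorem}

\begin{proof}
Let $\phi_j$ be the direction of contact $j$ on a given grain. The directions of $\ff_j$ and $\ff'_j$ lie in $[\phi_j-\rho,\phi_j+\rho]$. Rotate $\ff'$ clockwise through $\beta$ to obtain $\hh$. Then $\ff_j$ and $\hh_j$ both lie in the sector $[\phi_j-\rho-\beta,\phi_j+\rho]$, which has opening $\alpha$. The $\phi_j$ are at least $\alpha$ apart, so these sectors have disjoint interiors. Lemma~\ref{sign} gives $B_i\ge0$ on every grain, and (\ref{sumrule}) gives (\ref{twoload}) with the minus sign. Exchanging the two networks reverses $\psi$ and gives the plus sign.
\end{proof}

\begin{corollary}\label{cor}
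Under the same hypothesis, for every $\theta$,
\begin{equation}\label{product}
\taumax(\theta)\le1~,\qquad \taumax(\theta)\,\taumax(\theta+\beta/2)\le\cos\beta~.
\end{equation}
Consequently
\begin{equation}\label{iso}
\tauiso\le\exp\left(\frac1\pi\int_0^\pi\ln\taumax(\theta)\,\rd\theta\right)\le\sqrt{\cos\beta}~.
\end{equation}
\end{corollary}

\begin{proof}
Taking $\ff'=\ff$ in (\ref{twoload}) gives $\tau\le1$. (If $\beta=90^\circ$, first decrease $\alpha$ slightly.) Taking $\psi=\beta/2$ gives the product bound. Averaging its logarithm over $\theta$ gives (\ref{iso}).
\end{proof}

The corollary applies to every individual packing, and hence also to disordered ensembles. Suppose that $\taumax(\theta)$ converges in probability, with growing system size, to a constant that is independent of $\theta$. This is what we mean by an isotropic material. By (\ref{product}) the constant is at most $\sqrt{\cos\beta}$.

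\section{Frictionless packings}\label{sec.frictionless}

\subsection{The bound $1/\sqrt2$}

For equal frictionless discs $\beta=60^\circ$. The strengths in two directions $30^\circ$ apart thus have a product of at most $1/2$, and
\begin{equation}\label{sqrt2}
\tauiso\le\frac1{\sqrt2}\approx0.707~.
\end{equation}
This is only 6\% above the value $2/3$ found from two harmonics~\cite{worm,ES}, but it holds whatever the shape of the mean force. A packing with $\taumax=1$ in some direction has $\taumax\le1/2$ at $30^\circ$ on either side.

\subsection{All allowed pairs can be approached}

For equal frictionless discs there is no further restriction on two loads.

\begin{theorem}\label{complete}
Let $|\zeta|,|\zeta'|\le1$. The pair $(\zeta,\zeta')$ is a limit of pairs carried by a common periodic packing of equal frictionless discs if and only if it satisfies (\ref{twoload}) with $\beta=60^\circ$.
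\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{main}. We prove sufficiency in four steps, for discs of unit diameter.

{\em Reduction to equality.} Move $\zeta$ and $\zeta'$ apart along a line through both, keeping them in the closed unit disc. Stop when equality holds in (\ref{twoload}) for one of the signs, or when both points are on the unit circle. By convexity it suffices to treat the resulting pair.

If $\tau=\tau'=1$, then (\ref{twoload}) says that $\psi=0$ or $60^\circ\le\psi\le120^\circ$, modulo $180^\circ$. Such loads are carried by the straight chains of a rhombic lattice. In all other cases we have equality. After exchanging the loads if necessary, it reads $\tau\tau'\cos(2\psi-60^\circ)=1/2$, with $0<\psi\le60^\circ$. Equivalently, $D=\sqrt3\,C$.

{\em A symmetric frame.} Rotate the $x$ axis from the major axis of $\sigma$ to that of $\sigma'$. The sum $\sigma_{xy}/\sigma_{xx}+\sigma'_{xy}/\sigma'_{xx}$ changes from positive to negative. Where it vanishes we can normalize the stresses as
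\begin{equation}\label{frame}
\sigma=\begin{pmatrix}1&-t\\-t&t^2+v\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}1&t\\t&t^2+v'\end{pmatrix},
\end{equation}
with $t>0$. Since $\tau,\tau'\le1$, we have $v,v'\ge0$. In this frame $D=4t^2+v+v'$ and $C=2t-2t^3-t(v+v')$. Writing $t=\tan\eta$, the condition $D=\sqrt3\,C$ becomes
\begin{equation}
v+v'=2t(T-t)~,\qquad T=\frac{\sqrt3-t}{1+\sqrt3\,t}=\tan(60^\circ-\eta)~.
\end{equation}
Hence $0<\eta\le30^\circ$, and for some $c\in[0,1]$
\begin{equation}\label{vv}
v=2ct(T-t)~,\qquad v'=2(1-c)t(T-t)~.
\end{equation}
As we only need a limit, we may take $c$ and $\sqrt3\,t$ rational.

{\em The packing.} Cut the plane into vertical strips of width $W$. Each dividing line carries nodes at spacing $W(t+T)$. Two bars leave every node to the right. Their slopes are $-t$ and $T$ in a strip of type I, and $t$ and $-T$ in a strip of type II. In both types the bars end on the nodes of the next line, whose positions they define, and they do not cross. Arrange the strips periodically, with a fraction $c$ of type II.

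Two bars on the same side of a node meet at $60^\circ$. All bars are within $60^\circ$ of the horizontal, so bars on opposite sides meet at $60^\circ$ or more. The two bar lengths have the rational ratio $\cos(60^\circ-\eta)/\cos\eta=(1+\sqrt3\,t)/2$. We can therefore choose $W$ so that both lengths are integers, and so large that disjoint bars are at least a unit apart. Replace each bar by a straight chain of discs. Discs at distances $p,q\ge1$ from a common node, on different bars, are at least $(p^2+q^2-pq)^{1/2}\ge1$ apart. So no discs overlap.

{\em The forces.} In the first network, let each node pass the force $(1,-t)$ to the right. In a strip of type I the bar of slope $-t$ takes all of it. In a strip of type II it is shared between the slopes $t$ and $-T$, with nonnegative weights because $-T\le-t\le t$. Every node receives one bar of each slope from the left, so it is balanced.

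A bar of slope $s$ with horizontal force $u$ contributes $uW\,(1,s)\otimes(1,s)$ to the sum in (\ref{stress}). With weights $u$, the mean of $s$ is $-t$ in every strip. The mean of $s^2$ is $t^2$ in type I. In type II we have $(s-t)(s+T)=0$, so the mean of $s^2$ is $t^2+2t(T-t)$. The stress is therefore proportional to $\sigma$ as given by (\ref{frame}) and (\ref{vv}). In the second network each node passes the force $(1,t)$. This exchanges the roles of the two types and produces $\sigma'$.
\end{proof}

The pair $\tau=\tau'=1/\sqrt2$ satisfies (\ref{twoload}) for every $\psi$. It follows that no argument based on only two loads can lower the constant in (\ref{sqrt2}).

\section{Frictional packings}\label{sec.frictional}

\subsection{Upper and lower bounds on the isotropic strength}

For equal discs $\beta=60^\circ-2\rho$, which is nonnegative for $\mu\le1/\sqrt3$. Corollary~\ref{cor} then gives (\ref{headline}).

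A lower bound comes from the triangular lattice, whose limit states are classical~\cite{rowe}. Normal forces along one bond direction give $\zeta=1$. Next, put forces of equal size on the bonds at $0^\circ$ and $60^\circ$, and tilt both through $\rho$ towards their bisector. Each disc feels two pairs of opposite forces, and the torques of the two pairs cancel. The principal stresses along and across the bisector are proportional to $\cos30^\circ\cos(30^\circ-\rho)$ and $\sin30^\circ\sin(30^\circ-\rho)$. Hence $\zeta=re^{i\pi/3}$, with
\begin{equation}\label{r}
r=\frac{\cos(60^\circ-\rho)}{\cos\rho}=\frac{1+\sqrt3\,\mu}{2}~.
\end{equation}
By symmetry and convexity, the lattice carries the hexagon whose vertices lie $60^\circ$ apart at the alternating radii $1$ and $r$. The line through each edge is at distance $r\sin60^\circ/\sqrt{1-r+r^2}=r\cos\rho$ from the origin. So the lattice has $\tauiso\ge\sin(30^\circ+\rho)$.

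Let $\tau^*(\mu)$ be the supremum of $\tauiso$ over all periodic packings of equal discs. For $\mu\le1/\sqrt3$ we have shown that
\begin{equation}\label{bracket}
\frac{1+\sqrt3\,\mu}{2\sqrt{1+\mu^2}}\;\le\;\tau^*(\mu)\;\le\;\sqrt{\frac{1+2\sqrt3\,\mu-\mu^2}{2(1+\mu^2)}}~.
\end{equation}
The lower bound holds for all $\mu$. Table~\ref{tab} compares these bounds with the Fourier estimate.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$\mu$ & 0 & 0.1 & 0.3 & 0.5 & $1/\sqrt3$\\
\hline
lower bound in (\ref{bracket}) & 0.500 & 0.584 & 0.728 & 0.835 & 0.866\\
formula (\ref{ES}) & 0.667 & 0.672 & 0.709 & 0.774 & 0.805\\
upper bound in (\ref{bracket}) & 0.707 & 0.813 & 0.946 & 0.996 & 1\\
\hline
\end{tabular}
\caption{Bounds on the largest isotropic strength of equal discs.}\label{tab}
\end{table}

The lower bound exceeds (\ref{ES}) at $\mu=0.3$, and also at $\mu=0.8$, where the values are $0.931$ and $0.903$. It is concave in $\mu$ on this interval while (\ref{ES}) is convex, so it is larger throughout. For $0.3\le\mu\le0.8$, formula (\ref{ES}) is thus exceeded in every direction by a packing with six contacts per grain. It ceases to be a bound once the Fourier truncation is dropped.

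Equation (\ref{r}) also explains the range of $\mu$ in Theorem~\ref{main}. We have $r>1$ precisely when $\mu>1/\sqrt3$. Together with Corollary~\ref{cor}, this shows that some packing of equal discs carries a tensile principal stress if and only if $\mu>1/\sqrt3$.

\subsection{Optimality of the angle $\beta$}

Lemma~\ref{sign} ignores torque balance, so one might expect that friction costs less than $2\rho$. It does not.

\begin{theorem}\label{sharp}
Consider equal discs, with $\beta=60^\circ-2\rho$.
\begin{itemize}
\item[(a)] For $0\le\mu\le2-\sqrt3$, some packing has $\taumax(0)=1$ and $\taumax(\beta/2)=\cos\beta$. The product bound (\ref{product}) is then attained.
\item[(b)] For $0\le\mu\le1/\sqrt3$, inequality (\ref{twoload}) fails for some packing if $\beta$ is replaced by any angle $\beta'$ with $\beta<\beta'\le90^\circ$.
\end{itemize}
\end{theorem}

\begin{proof}
Appendix~\ref{app.zigzag} constructs packings that carry both $\zeta=1$ and
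\begin{equation}\label{zeta}
\zeta'=\frac{a+b\,e^{2i\gamma}}{a+b}~,\qquad a,b>0~.
\end{equation}
For $0<\rho\le15^\circ$, that is for $0<\mu\le2-\sqrt3$, one can take $\gamma=\beta$ and $a=b$. For $\rho=0$ the triangular lattice does the same. Then $\zeta'=e^{i\beta}\cos\beta$, which together with (\ref{product}) proves (a).

For $15^\circ<\rho\le30^\circ$ one can take $\gamma>\beta$ arbitrarily close to $\beta$. In all cases we can thus arrange $0<\gamma<\beta'$. Then
\[
\tau\tau'\cos(2\psi-\beta')-\cos\beta'=\frac{2b}{a+b}\,\sin\gamma\,\sin(\beta'-\gamma)>0~,
\]
which proves (b).
\end{proof}

\section{Polydispersity and fabric}\label{sec.fabric}

Let a disc of radius $R$ touch two discs of radii $R_1$ and $R_2$, at angular separation $\chi$. By the cosine rule, the two neighbours avoid overlap only if
\[
\sin^2\frac\chi2\ge\frac{R_1R_2}{(R+R_1)(R+R_2)}~.
\]
If the ratio of largest to smallest radius is $\lambda$, we may therefore take $\sin(\alpha/2)=1/(1+\lambda)$. For $\rho\le\alpha/2$, Corollary~\ref{cor} becomes
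\begin{equation}
\tauiso\le\sqrt{\cos\left(2\arcsin\frac1{1+\lambda}-2\arctan\mu\right)}~.
\end{equation}
Without friction this is $\sqrt{1-2/(1+\lambda)^2}$, or $0.808$ for the common size ratio $\lambda=1.4$.

In the opposite direction, a fabric with widely spaced contacts has a lower bound. If all contacts on a grain are at least $90^\circ$ apart, which forces $z\le4$, then $\tauiso=0$ for frictionless discs. This matches the vanishing of the ensemble strength at the isostatic point~\cite{worm}.

The distribution of contact angles plays no part in these bounds, and it cannot take the place of isotropic strength. The triangular lattice has an isotropic fabric tensor, yet it carries $\tau=1$ along its bonds. What limits the effect of any texture is the trade-off (\ref{product}). A fabric can raise $\taumax(\theta)$ above $\sqrt{\cos\beta}$, but only by pushing it below that value at $\theta\pm\beta/2$. The directions in which $\sqrt{\cos\beta}$ is exceeded make up at most half of all directions.

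\section{Discussion}\label{sec.discussion}

Ellenbroek and Snoeijer~\cite{ES} proposed that steric exclusion keeps the shear strength of an isotropic packing below the tensile limit. We have proved this whenever the friction angle is less than half the minimal angle between contacts. The Fourier truncation is replaced by the sum rule (\ref{sumrule}), whose terms all have one sign. Every stable state of a real loading process is a force network, so the bound holds for any contact law that respects Coulomb's condition.

The inequality for two loads is sharp in the senses of Theorems~\ref{complete} and~\ref{sharp}. We have not shown that its consequence (\ref{iso}) is attained, since that would need one packing to be optimal in all directions at once. The exact $\tau^*(\mu)$ remains open within the range (\ref{bracket}). In particular we do not know whether $\tau^*(0)$ exceeds $2/3$. Our bounds describe the strongest possible packings, and (\ref{ES}) may well remain the better estimate for typical hyperstatic ones. Finally, Theorem~\ref{main} says nothing for $\rho>\alpha/2$, and its proof is confined to two dimensions, where force chains cannot pass around each other.

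\appendix

\section{Proof of the sum rule}\label{app.sum}

The segments that join the centres of touching discs form a periodic plane graph. A {\em current} on this graph is a periodic set of numbers $J_{ij}=-J_{ji}$ with $\sum_jJ_{ij}=0$ on each grain. Its mean is the vector $\bar{\mathbf J}=V^{-1}\sum_{\{ij\}}J_{ij}\rr_{ij}$. For two currents define, on grain $i$ and with the contacts in counterclockwise order,
\[
[J,K]_i=\sum_{j<k}(J_jK_k-K_jJ_k)~.
\]
We first show that
\begin{equation}\label{currents}
\sum_i[J,K]_i=2V\,\bar{\mathbf J}\times\bar{\mathbf K}~.
\end{equation}

Let $H$ be constant on each face of the graph, and let it increase by $J_{ij}$ on crossing the edge $i\to j$ from right to left. The increments around each vertex sum to zero, so $H$ is single valued in the plane. Its gradient is periodic, and the mean gradient is $\bar{\mathbf J}$ rotated through $90^\circ$. Define $G$ from $K$ in the same way.

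We now smooth both functions. Remove a small disc around each vertex. Along the rest of each edge, replace the step by a thin ramp, using the same profile for $H$ and $G$. Then extend both functions smoothly into the small discs, by the same rule in every cell. The mean gradients are unchanged.

Each of $H$ and $G$ is a linear function plus a periodic one. Integration by parts gives
\[
\int_{\rm cell}\nabla H\times\nabla G\;\rd^2x=V\,\bar{\mathbf J}\times\bar{\mathbf K}~.
\]
Outside the small discs the two gradients are parallel or zero, so the integrand vanishes there. By Stokes' theorem, the small disc at vertex $i$ contributes
\[
\oint H\,\rd G=\sum_kK_k\Big(\sum_{j<k}J_j+\tfrac12J_k\Big)=\tfrac12[J,K]_i~.
\]
The first equality uses $\sum_kK_k=0$. The second follows on subtracting $\frac12(\sum_jJ_j)(\sum_kK_k)=0$. This proves (\ref{currents}).

By force balance, the Cartesian components $f_x,f_y$ of a force network are currents. Their means are $\sigma\ee_x$ and $\sigma\ee_y$. Expanding (\ref{B}) gives $B_i=[f_x,h_y]_i-[f_y,h_x]_i$, where
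\[
h_x=f'_x\cos\beta+f'_y\sin\beta~,\qquad h_y=-f'_x\sin\beta+f'_y\cos\beta~.
\]
Applying (\ref{currents}), we find
\[
\frac1{2V}\sum_iB_i=\cos\beta\,(\sigma\ee_x\times\sigma'\ee_y-\sigma\ee_y\times\sigma'\ee_x)
-\sin\beta\,(\sigma\ee_x\times\sigma'\ee_x+\sigma\ee_y\times\sigma'\ee_y)~.
\]
The two brackets are $D$ and $C$ of (\ref{D}) and (\ref{C}). This proves Lemma~\ref{sum}.

\section{Proof of the sign rule}\label{app.sign}

{\em Reduction to triangles.} Discarding the zero vectors, consider the cone of coefficients $p_j\ge0$ with $\sum_jp_j\ff_j=0$. It is generated by its elements of minimal support. As there are two linear constraints, such an element consists of two opposite vectors or of three pairwise non-parallel ones. So $\ff$ is a sum of balanced systems of these two kinds, lying in the same sectors. The same holds for $\hh$. Since $B$ is bilinear, we may assume that $\ff$ and $\hh$ are each of one of these kinds. Call an index $j$ {\em shared} if $\ff_j\ne0$ and $\hh_j\ne0$.

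{\em At most two shared indices.} The $\ff_j$ are ordered by direction, so they are the edges of a convex polygon $Q_f$, which may be a segment. Likewise the $\hh_j$ are the edges of $Q_h$. With $A$ denoting area, put
\[
M=A(Q_f+Q_h)-A(Q_f)-A(Q_h)~.
\]
This is twice the mixed area of the two polygons. It is invariant under translation of either polygon and nondecreasing under inclusion~\cite[section 5.1]{schneider}. The polygons contain the segments $\ff_j$ and $\hh_j$, so
\begin{equation}\label{mono}
M\ge|\ff_j\times\hh_j|\qquad\text{for every } j~.
\end{equation}

The edges of the Minkowski sum $Q_f+Q_h$ are all the $\ff_j$ and $\hh_j$, sorted by direction. They can be listed sector by sector. A closed polygon with successive edges $\mathbf u_1,\mathbf u_2,\dots$ has area $\frac12\sum_{l<m}\mathbf u_l\times\mathbf u_m$. In $2M$ only the products of an $\ff$ with an $\hh$ survive. Pairs from different sectors give $B$, and the pair within sector $j$ gives $|\ff_j\times\hh_j|$. Therefore
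\[
B=2M-\sum_j|\ff_j\times\hh_j|~.
\]
At most two terms of the sum are nonzero, so (\ref{mono}) gives $B\ge0$.

{\em Three shared indices.} Label them $1,2,3$ counterclockwise. The $\ff_j$ form a triangle, so $\Delta=\ff_1\times\ff_2>0$. Eliminating $\ff_3$ and $\hh_3$ from (\ref{B}) gives
\begin{equation}\label{B3}
B=\ff_1\times\hh_2+\hh_1\times\ff_2~,
\end{equation}
and the same holds after a cyclic relabelling.

Suppose first that two of the $\ff_j$ make an angle below $90^\circ$. We may take these to be $\ff_1$ and $\ff_2$. The counterclockwise angle from $\ff_1$ to $\hh_2$ is nonnegative by the order of the sectors. It is at most $180^\circ$, because $\hh_2$ is within $90^\circ$ of $\ff_2$. The same is true of the angle from $\hh_1$ to $\ff_2$. Both terms of (\ref{B3}) are thus nonnegative.

Otherwise $\ff_j\cdot\ff_k\le0$ for all $j\ne k$. For any vector $\mathbf w$ we have
\[
\Delta\,(\ff_1\times\mathbf w)=(\ff_1\cdot\ff_2)(\ff_3\cdot\mathbf w)-(\ff_1\cdot\ff_3)(\ff_2\cdot\mathbf w)~,
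\]
as one checks for $\mathbf w=\ff_1$ and $\mathbf w=\ff_2$. Insert this identity and its cyclic shift in (\ref{B3}), and use $\hh_1+\hh_2=-\hh_3$. The result is
\[
\Delta\,B=-(\ff_2\cdot\ff_3)(\ff_1\cdot\hh_1)-(\ff_3\cdot\ff_1)(\ff_2\cdot\hh_2)-(\ff_1\cdot\ff_2)(\ff_3\cdot\hh_3)~.
\]
Each $\ff_j\cdot\hh_j$ is nonnegative, since the openings are at most $90^\circ$. Hence $B\ge0$, which completes the proof of Lemma~\ref{sign}.

\section{Details of the extremal frictional packings}\label{app.zigzag}

The discs have unit diameter, and $\ee_\chi$ is the unit vector at angle $\chi$. The packing depends on an angle $\delta$ and an integer $m$, chosen in one of two ways:
\begin{itemize}
\item[(i)] for $0<\rho\le15^\circ$, take $\delta=\rho$ and $m\ge1$;
\item[(ii)] for $15^\circ<\rho\le30^\circ$, take $15^\circ\le\delta<\rho$ and $m=0$.
\end{itemize}
Put
\[
\omega=60^\circ-\delta~,\qquad\gamma=\omega-\rho~,\qquad\epsilon=\gamma-\rho~,\qquad\ell=2\cos\delta~.
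\]
Then $\gamma=\beta$ in case (i), and $\gamma$ decreases to $\beta$ as $\delta\to\rho$ in case (ii).

{\em Geometry.} The discs lie in horizontal rows with spacing $\ell$. Each row is the previous one shifted by a unit vector, which we call a link. The link angles repeat the sequence $\delta,\omega$, followed by $m$ copies of the pair $\epsilon,\omega$. The two rows joined by a $\delta$ link form a horizontal zigzag chain. Successive chains are connected by zigzag struts.

We check that no discs overlap. In case (i) we have $\epsilon=60^\circ-3\rho\ge15^\circ\ge\delta$, so in both cases all link angles lie in $[\delta,60^\circ]$.
\begin{itemize}
\item Within a row the distance is $\ell>1$.
\item The horizontal part of a link is at most $\ell/2$, so the least distance between adjacent rows is $1$.
\item Rows two apart are shifted by $\ee_\delta+\ee_\omega$ or, in case (i), by $\ee_\epsilon+\ee_\omega=\ell\,\ee_\gamma$. The first shift equals $\ell\,\ee_x+\ee_{120^\circ-\delta}$ and gives least distance $1$. The second gives $2\ell\sin(\gamma/2)=4\cos\rho\,\sin(30^\circ-\rho)\ge1$.
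\item Among three consecutive links, one has angle $\omega$, another has angle at least $\delta$, and the third has angle at least $15^\circ$. Since $\sin\omega+\sin\delta=\sin(60^\circ+\delta)$, rows three or more apart differ in height by at least $\sin60^\circ+\sin15^\circ>1$.
\end{itemize}

{\em The first network.} Pass a horizontal force along each zigzag chain. Its contact points lie on one horizontal line, so torques balance. The force makes an angle $\delta\le\rho$ with each normal. This network gives $\zeta=1$.

{\em The second network.} Let every $\omega$ link and every $\epsilon$ link transmit the force $\ee_\gamma$ upwards. This force makes an angle $\rho$ with both kinds of link. The two contact points of a strut disc differ by $\frac12(\ee_\epsilon+\ee_\omega)$, which is parallel to $\ee_\gamma$, so these discs are balanced.

A disc in the upper row of a chain has loaded contacts with normals $\nn_1=\ee_{-\delta}$, $\nn_2=\ee_{180^\circ+\delta}$ and $\nn_3=\ee_\omega$. Let it exert the forces
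\[
\ff_1=(X,Y_1)~,\qquad\ff_2=(-X-\cos\gamma,\,Y_2)~,\qquad\ff_3=\ee_\gamma~,
\]
where $X$ is free and
\[
Y_1=\frac{\sin\rho-\sin(\gamma-\delta)}{2\cos\delta}~,\qquad
Y_2=-\frac{\sin\rho+\sin(\gamma+\delta)}{2\cos\delta}~.
\]
The forces balance because $Y_1+Y_2=-\sin\gamma$. The torques balance because
\[
\sum_j\nn_j\times\ff_j=(Y_1-Y_2)\cos\delta-\sin\delta\cos\gamma-\sin\rho=0~.
\]
A disc in the lower row has normals $-\nn_j$ and exerts the forces $-\ff_j$, so it is balanced too.

As $X\to\infty$, the forces $\ff_1$ and $\ff_2$ become horizontal. In case (ii) these limiting directions are strictly inside the Coulomb cones. In case (i) they lie on the edges of the cones, but $Y_2<0$, and $Y_1\le0$ because $\gamma-\delta=60^\circ-3\rho\ge\rho$. Both forces are then tilted towards their normals, which point downwards. In either case Coulomb's law holds for all $X\ge X_0$, with $X_0$ independent of $m$.

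{\em The stress.} For a primitive cell, $V\sigma'=S+m\ell\,\ee_\gamma\otimes\ee_\gamma$, where $S=\sum_{j=1}^3\ff_j\otimes\nn_j$. The tensor $S$ is symmetric by torque balance, and $S\ee_y=(\sin\omega+\sin\delta)\,\ee_\gamma$. It follows that
\[
V\sigma'=a\,\ee_x\otimes\ee_x+b\,\ee_\gamma\otimes\ee_\gamma~,\qquad
b=m\ell+\frac{\sin(60^\circ+\delta)}{\sin\gamma}~,
\]
where $a-\ell X$ is independent of $X$ and $m$. For large $X$ this is the load (\ref{zeta}). In case (i), $b$ grows without bound with $m$ while the least admissible $a$ stays fixed. For large $m$ we can therefore choose $X$ so that $a=b$.

\end{document}
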